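\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\setenumerate{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\rmd}{\mathrm d}
\newcommand{\Ao}{\mathbf A}
\newcommand{\Do}{\mathbf D}
\newcommand{\Fo}{\mathbf F}
\newcommand{\Ho}{\mathbf H}
\newcommand{\Io}{\mathbf I}
\newcommand{\Jo}{\mathbf J}
\newcommand{\Ko}{\mathbf K}
\newcommand{\Lo}{\mathbf L}
\newcommand{\Po}{\mathbf P}
\newcommand{\Qo}{\mathbf Q}
\newcommand{\Ro}{\mathbf R}
\newcommand{\To}{\mathbf T}
\newcommand{\Wo}{\mathbf W}
\newcommand{\av}[1]{\langle #1\rangle}
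\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{Lipschitz Stability of Quantitative Photoacoustic Tomography, Uniformly in the Optical Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear problem of recovering both the absorption and the scattering coefficient of the radiative transfer equation from photoacoustic data. On any class of positive smooth coefficients with a priori bounds and known values near the boundary, we prove global uniqueness and two-sided Lipschitz stability from finitely many smooth illuminations. No smallness is assumed. Neither the illuminations nor the stability constant depend on the Knudsen number $\eps\in(0,1]$, so the estimate persists in thick media, where unscattered light is exponentially weak. In such media diffuse illuminations suffice, and in the plane three explicit ones do. The main step shows that the transport and diffusion forward operators differ by a map with Lipschitz constant $O(\eps)$, in the norms in which the diffusion problem is stable.
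\end{abstract}

\section{Introduction}

In photoacoustic tomography a light pulse heats a sample, and the resulting sound wave is recorded outside it. The initial pressure of this wave is the product of the absorption coefficient and the light fluence, which depends on both absorption and scattering. Quantitative photoacoustic tomography (qPAT) asks for these two coefficients. The reference model for the light is the radiative transfer equation (RTE). Tissue is optically thick: the Knudsen number $\eps$, the ratio of the mean free path to the size of the sample, is small. For this reason the RTE is often replaced by its diffusion approximation.

In the diffusion model, finitely many illuminations stably determine both coefficients \cite{BU,BR}; see \cite{KS} for the linearized problem. Much less is known for the RTE. Bal, Jollivet and Jugnon \cite{BJJ} recover both coefficients from the data of \emph{all} illuminations; see also \cite{LRZ}. Their proof isolates the unscattered light, which has size $e^{-c/\eps}$ in the interior. Results with finitely many illuminations treat media with vanishing or known scattering \cite{MR,RZZ,RZ1}. For the recovery of absorption, Ren and Zhong \cite{RZ2} study $L^1$ stability and its transition to the diffusive regime. An approximate reconstruction of both coefficients near the boundary is given in \cite{BKT}. In optical tomography, where only boundary data are available, stability is known to deteriorate as $\eps\to0$ \cite{CLW,LLU,ZZ,DFRV}.

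Our starting point is the work of Haltmeier, Neumann, Nguyen and Rabanser \cite{HNNR}. They prove two-sided $L^2$ estimates for the problem linearized in the absorption, with known scattering and under smallness conditions on the background. They leave open the removal of smallness, the nonlinear problem, and the simultaneous recovery of scattering.

\subsection{The nonlinear inverse problem of qPAT}

We address these three questions together. Write the absorption and scattering coefficients as $\mu_a=\eps a$ and $\mu_s=\sigma/\eps$, and let $\Fo^\eps(a,\sigma)$ be the acoustic data of finitely many fixed illuminations. Our main result (Theorem~\ref{thm:main}) is the estimate
\begin{equation}\label{eq:main}
C^{-1}\norm{\mu-\tilde\mu}_X\le \norm{\Fo^\eps(\mu)-\Fo^\eps(\tilde\mu)}_{L^2}\le C\norm{\mu-\tilde\mu}_X ,
\end{equation}
where $\norm{\mu-\tilde\mu}_X=\norm{a-\tilde a}_{L^2}+\norm{\sigma-\tilde\sigma}_{H^{-1}}$. It holds for all $\mu=(a,\sigma)$ and $\tilde\mu=(\tilde a,\tilde\sigma)$ in an infinite-dimensional a priori class of arbitrary size, and for all $\eps\in(0,1]$, with one constant $C$. The illuminations can be taken to be positive polynomials in position and direction, of a degree that depends on the class. For small $\eps$, any diffuse illuminations satisfying the rank condition of the diffusion theory will do (Theorem~\ref{thm:thick}). In the plane, $1,x_1,x_2$ work for every medium.

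Classical diffusion limits \cite{BLP,BSS,ES} show that $\Fo^\eps$ is close to the diffusion forward operator $\Fo^0$. This gives stability only up to an additive error, and hence no uniqueness. We prove that $\Fo^\eps-\Fo^0$ has \emph{Lipschitz constant} $O(\eps)$ (Theorem~\ref{thm:compare}). This includes perturbations that oscillate on scales below the mean free path, where the diffusion approximation of the photon density breaks down. The reason it holds is that, by duality, the data depend to leading order on such perturbations of $\sigma$ through the photon \emph{current} of an isotropic source. In a homogeneous conservative medium, symmetry and conservation force this current to equal the diffusion current at every frequency.

For $\eps$ bounded away from zero, we combine the microlocal approach of \cite{KS,HNNR} with the opposite beams of \cite{BJJ} and a compactness argument. A related reduction to finitely many measurements, for finite-dimensional unknowns, appears in \cite{AS}.

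\subsection{Outline}

Section~\ref{sec:forward} sets up the forward problem. Section~\ref{sec:current} proves the convergence of the current and compares $\Fo^\eps$ with $\Fo^0$. The stability theorems are proved in Section~\ref{sec:inverse} and applied to a reconstruction scheme in Section~\ref{sec:iter}. Section~\ref{sec:concl} lists what remains open. The appendix contains a regularity lemma.

\section{The forward problem in qPAT}\label{sec:forward}

\subsection{Notation}

Let $\Om\subset\R^d$, $d\ge2$, be a bounded convex domain with smooth boundary and outer normal $\nu$. Fix a domain $\Om_0\Subset\Om$. We write $\sph=\sph^{d-1}$ and
\[
\Gamma_\pm=\{(x,\theta)\in\partial\Om\times\sph\mid \pm\nu(x)\cdot\theta>0\}.
\]
The sphere carries its normalized measure, $\av{\cdot}$ is the average in $\theta$, and $\Qo=\Io-\av{\cdot}$. The scattering operator is
\[
(\Ko R)(\theta)=\int_\sph k(\theta\cdot\theta')R(\theta')\,\rmd\theta',
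\]
where $k\in C^\infty([-1,1])$ is known and positive, and $\Ko1=1$. This covers the Henyey--Greenstein kernel. The operator $\Io-\Ko$ is self-adjoint and coercive on functions of mean zero. Moreover $\Ko\theta=g\theta$, where $g<1$ is the anisotropy factor.

Fix a smooth positive background $\mu^\star\colon\R^d\to\R^2$ that is constant outside a ball, and arbitrary positive numbers $M_0,M_1,\dots$. The parameter set is
\begin{multline*}
\dom=\{\mu=(a,\sigma)\in C^\infty(\R^d)^2\mid \mu=\mu^\star\text{ outside }\Om_0,\\
a,\sigma\ge M_0^{-1},\ \norm{\mu}_{C^j}\le M_j\text{ for all }j\}.
\end{multline*}
It is compact in $C^\infty$. Let $X$ be the space of pairs $h=(h_a,h_s)\in L^2(\R^d)\times H^{-1}(\R^d)$ supported in $\overline\Om_0$, with the sum of the two norms.

Throughout, $\eps\in(0,1]$. Constants in $\lesssim$ and $O(\cdot)$ are independent of $\eps$ and of the media in $\dom$. They may depend on fixed illuminations, subdomains, cutoffs and orders of differentiation. A norm without subscript is an $L^2$ norm. A tilde marks quantities belonging to a second medium $\tilde\mu$. For a function $R(x,\theta)$ we put
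\[
Z_R=\eps^{-1}\Qo R,\qquad R^*(x,\theta)=R(x,-\theta).
\]

\subsection{The heating operator}

Define
\[
\Lo=\theta\cdot\nabla+\frac\sigma\eps(\Io-\Ko)+\eps a=\To-\frac\sigma\eps\Ko,
\qquad \To=\theta\cdot\nabla+\mu_t,\qquad \mu_t=\frac\sigma\eps+\eps a .
\]
The inverses $\Lo^{-1}$ and $\To^{-1}$ are taken on $\Om\times\sph$ with zero data on $\Gamma_-$. Thus
\begin{equation}\label{eq:Tinv}
\To^{-1}G(x,\theta)=\int_0^{\ell(x,\theta)}E(x,x-t\theta)\,G(x-t\theta,\theta)\,\rmd t .
\end{equation}
Here $\ell(x,\theta)$ is the distance from $x$ to $\partial\Om$ in direction $-\theta$, and $E(x,y)=\exp(-\int_{[x,y]}\mu_t)$.

An \emph{illumination} is a function $f\in C^\infty(\overline\Om\times\sph)$, of which only the values on $\Gamma_-$ matter. It is \emph{diffuse} if it does not depend on $\theta$. The photon density $\Phi$, the fluence $\phi$ and the heating operator are defined by
\begin{equation}\label{eq:rte}
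\Lo\Phi=0,\qquad \Phi|_{\Gamma_-}=f,\qquad \phi=\av\Phi,\qquad \Ho^\eps_f(\mu)=a\phi .
\end{equation}
We have divided the absorbed energy $\mu_a\phi$ by the known factor $\eps$, so that the data have size one. The Gr\"uneisen coefficient is set to one, as in \cite{HNNR}.

\begin{lemma}[Well-posedness and energy estimates]\label{lem:basic}
\mbox{}
\begin{enumerate}
\item For bounded $S$ and $f$, the problem $\Lo R=S$, $R|_{\Gamma_-}=f$ has a unique bounded solution. It is nonnegative if the data are, and $\norm R_\infty\le\norm f_\infty+M_0\eps^{-1}\norm S_\infty$.
\item Let $R$ and $\theta\cdot\nabla R$ be square integrable, either on $\R^d\times\sph$, or on $\Om\times\sph$ with $R|_{\Gamma_-}=0$. Then
\begin{equation}\label{eq:energy}
\norm R^2+\norm{Z_R}^2\lesssim\eps^{-1}(\Lo R,R).
\end{equation}
In particular, if $\Lo R=\eps G_0+G$ with $\av G=0$, then $\norm R+\norm{Z_R}\lesssim\norm{G_0}+\norm G$.
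\item Let $U\Subset U'$ and $\Lo R=\eps G_0+G$ on $U'\times\sph$, with $\av G=0$. Then $\norm{Z_R}_{L^2(U\times\sph)}\lesssim\norm R+\norm{G_0}+\norm G$, the last three norms being taken over $U'\times\sph$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard \cite[Chapter XXI]{DL}. For (a), $\To^{-1}(\sigma/\eps)\Ko$ is a positive strict contraction on $L^\infty$, and the stated bound is a constant supersolution. For (b), the transport term contributes a nonnegative amount to $(\Lo R,R)$, and $\Io-\Ko$ is coercive. For (c), test with $\chi^2R$ for a cutoff $\chi$. Since $\av\theta=0$, we have $\abs{\av{\theta R^2}}\le3\eps\av{R^2}^{1/2}\av{Z_R^2}^{1/2}$. This gives
\[
\norm{\chi Z_R}^2\lesssim(\norm R+\norm G)\norm{\chi Z_R}+\norm{G_0}\norm R.\qedhere
\]
\end{proof}

\begin{lemma}[Uniform interior regularity]\label{lem:reg}
Let $\Phi$ solve \eqref{eq:rte}. For all $U\Subset\Om$ and $j\ge 0$ we have $\norm\phi_{C^j(U)}+\norm{Z_\Phi}_{C^j(U\times\sph)}\lesssim1$.
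\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:smooth} to $\Phi-f=-\Lo^{-1}\Lo f$. It shows that $\Phi$ is smooth in $\Om\times\sph$, and that each derivative is locally bounded by a power of $1/\eps$. With $Z=Z_\Phi$, the equation reads
\begin{equation}\label{eq:micro}
\theta\cdot\nabla\phi+\sigma(\Io-\Ko)Z=-\eps(\theta\cdot\nabla Z+a\Phi).
\end{equation}
Its first two moments are
\begin{equation}\label{eq:moments}
\begin{aligned}
\dv\av{\theta Z}+a\phi&=0,\\
d^{-1}\nabla\phi+(1-g)\sigma\av{\theta Z}&=-\eps\dv\av{\theta\otimes\theta\, Z}-\eps^2a\av{\theta Z}.
\end{aligned}
\end{equation}

We show by induction that $\phi$ and $Z$ are bounded in $H^j(U\times\sph)$ for every $U\Subset\Om$. The case $j=0$ follows from Lemma~\ref{lem:basic}(a),(c). The vector fields
\[
\partial_{x_i},\qquad x_i\partial_{x_l}-x_l\partial_{x_i}+\theta_i\partial_{\theta_l}-\theta_l\partial_{\theta_i}
\]
span the tangent spaces of $\Om\times\sph$. They commute with $\theta\cdot\nabla$, $\Ko$ and $\Qo$. If $Y$ is a product of at most $j$ of them, then
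\[
\Lo Y\Phi=[\sigma,Y](\Io-\Ko)Z+\eps[a,Y]\Phi .
\]
The first term on the right has mean zero, and both commutators have order at most $j-1$. Lemma~\ref{lem:basic}(c), the induction hypothesis and \eqref{eq:moments} give, for $U\Subset U'\Subset\Om$,
\[
\norm Z_{H^j(U\times\sph)}\lesssim1+\norm\Phi_{H^j(U'\times\sph)}\lesssim1+\eps\norm Z_{H^j(U'\times\sph)} .
\]
Iterating over finitely many nested domains removes the a priori power of $1/\eps$. This bounds $Z$, and then $\phi$. Sobolev embedding completes the proof.
\end{proof}

\subsection{The diffusion approximation}

Let $\kappa=1/(d(1-g)\sigma)$ and $\Ao=-\dv\kappa\nabla+a$. The inverse $\Ao^{-1}$ is taken with zero Dirichlet data on $\partial\Om$. For diffuse $f$, let $u$ solve $\Ao u=0$, $u|_{\partial\Om}=f$, and put $\Ho^0_f(\mu)=au$. The next lemma uses the classical Hilbert expansion \cite{BLP,BSS}.

\begin{lemma}\label{lem:diff}
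\mbox{}
\begin{enumerate}
\item For diffuse $f$, $U\Subset\Om$ and $j\ge0$,
\[
\norm{\Phi-u}_\infty+\norm{(\Io-\Ko)Z_\Phi+\sigma^{-1}\theta\cdot\nabla u}_{C^j(U\times\sph)}\lesssim\eps .
\]
\item For $q\in L^2(\Om)$, the functions $V=\eps\Lo^{-1}q$ and $v=\Ao^{-1}q$ satisfy $\norm{V-v}\lesssim\eps\norm q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in C^\infty(\overline\Om)$ put $w_1=-d\kappa\,\theta\cdot\nabla w$. Then
\begin{equation}\label{eq:hilbert}
\Lo(w+\eps w_1)=\eps\Ao w+\eps\Qo(\theta\cdot\nabla w_1)+\eps^2aw_1 .
\end{equation}
With $w_2=-\sigma^{-1}(\Io-\Ko)^{-1}\Qo(\theta\cdot\nabla w_1)$ we get $\Lo(w+\eps w_1+\eps^2w_2)=\eps\Ao w+O(\eps^2\norm w_{C^3})$. By Lemma~\ref{lem:basic}(a),
\begin{equation}\label{eq:sup}
\Lo R=\eps\Ao w,\quad R|_{\Gamma_-}=w\qquad\Longrightarrow\qquad\norm{R-w}_\infty\lesssim\eps\norm w_{C^3}.
\end{equation}

(a) The first bound is \eqref{eq:sup} with $w=u$. By \eqref{eq:moments} and Lemma~\ref{lem:reg}, $\Ao\phi=O(\eps)$ locally in every $C^j$. Interior elliptic estimates give $\phi-u=O(\eps)$ locally in every $C^j$. Now use \eqref{eq:micro}.

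(b) We first show that
\begin{equation}\label{eq:inflow}
\Lo R=0,\quad R|_{\Gamma_-}=r\in L^\infty\qquad\Longrightarrow\qquad\norm R^2\lesssim\int_{\Gamma_-}r^2\abs{\nu\cdot\theta}.
\end{equation}
Let $R_2$ be the solution with inflow $r^2$. The solution operator is positive and maps $1$ to a function at most $1$. Hence $R^2\le R_2$ by the Cauchy--Schwarz inequality. Let $Y=\eps\Lo^{-1}1$. By \eqref{eq:sup} with $w=\Ao^{-1}1$, we have $Y\lesssim\eps$ on $\Gamma_+$. The function $Y^*$ solves the adjoint equation with source $\eps$ and vanishes on $\Gamma_+$. Green's formula gives $\eps\int R_2=\int_{\Gamma_-}r^2Y^*\abs{\nu\cdot\theta}$, and \eqref{eq:inflow} follows.

By density we may take $q$ smooth. We have $\norm v_{H^2}\lesssim\norm q$. By \eqref{eq:hilbert}, $\Lo(V-v-\eps v_1)$ has mean zero and norm $O(\eps\norm q)$. By the trace theorem, the inflow $-\eps v_1$ also has $L^2$ norm $O(\eps\norm q)$. Lemma~\ref{lem:basic}(b) and \eqref{eq:inflow} give the claim.
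\end{proof}

\subsection{The wave equation}

Let $D\supset\overline\Om$ be a bounded, smooth, strictly convex domain, and let $\Lambda\subset\partial D$ be open. For $H\in L^2(\Om)$, let $p$ solve $\partial_t^2p=\Delta p$ in $\R^d\times(0,\infty)$ with $p(\cdot,0)=H$ and $\partial_tp(\cdot,0)=0$. Put $\Wo H=p|_{\Lambda\times(0,T)}$. We assume the following throughout.

\begin{condition}[Visibility]
For every $x\in\overline\Om$, every line through $x$ meets $\Lambda$ at distance less than $T$ from $x$.
\end{condition}

\begin{lemma}\label{lem:wave}
We have $\norm H\lesssim\norm{\Wo H}_{L^2(\Lambda\times(0,T))}\lesssim\norm H$ for all $H\in L^2(\Om)$.
\end{lemma}

\begin{proof}
See \cite{SU09,HN} and \cite[Lemma 2.4 and Appendix A]{HNNR}.
\end{proof}

Apart from linearity, no other property of $\Wo$ is used.

\subsection{The forward operator in qPAT}

Given illuminations $f_1,\dots,f_N$, we set $\Fo^\eps=(\Wo\Ho^\eps_{f_j})_{j=1}^N$. For diffuse illuminations we also allow $\eps=0$. We always take $f_1=1$. Adding constants to $f_2,\dots,f_N$ changes the data by a fixed invertible matrix. So the illuminations in all results below may be taken positive.

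Fix $\mu,\tilde\mu\in\dom$. For $h=(h_a,h_s)\in L^2(\Om)^2$ with compact support, define
\begin{align}
\Do^\eps_fh&=h_a\tilde\phi-a\bigl\langle\Lo^{-1}\bigl(h_s(\Io-\Ko)Z_{\tilde\Phi}+\eps h_a\tilde\Phi\bigr)\bigr\rangle,\label{eq:D}\\
\Do^0_fh&=h_a\tilde u-a\Ao^{-1}\bigl(\dv(\kappa\tilde\sigma^{-1}h_s\nabla\tilde u)+h_a\tilde u\bigr).\label{eq:D0}
\end{align}
Subtract the equations of the two media, and use $\kappa-\tilde\kappa=-\kappa(\sigma-\tilde\sigma)/\tilde\sigma$. This gives the exact identity
\begin{equation}\label{eq:secant}
\Ho^\eps_f(\mu)-\Ho^\eps_f(\tilde\mu)=\Do^\eps_f(\mu-\tilde\mu),\qquad 0\le\eps\le1 .
\end{equation}
For $\mu=\tilde\mu$, the operator $\Do^\eps_f$ is the linearized heating operator of \cite{HNNR}.

For $\psi\in L^2(\Om)$ put $V=\eps\Lo^{-1}(a\psi)$ and $v=\Ao^{-1}(a\psi)$. Since $V^*$ solves the adjoint transport problem,
\begin{align}
\int_\Om\psi\,\Do^\eps_fh&=\int_\Om h_a\bigl(\psi\tilde\phi-\av{V^*\tilde\Phi}\bigr)-\int_\Om h_s\av{Z_V^*\,(\Io-\Ko)Z_{\tilde\Phi}},\label{eq:dual}\\
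\int_\Om\psi\,\Do^0_fh&=\int_\Om h_a(\psi-v)\tilde u+\int_\Om h_s\tilde\sigma^{-1}\kappa\nabla v\cdot\nabla\tilde u.\label{eq:dual0}
\end{align}
To treat $h_s\in H^{-1}$, we therefore need $H^1$ estimates for averages of $Z_V$, with a source that is only in $L^2$.

\section{Convergence of the photon current}\label{sec:current}

We show that the current $\av{\theta Z_V}$ converges to $-\kappa\nabla v$ in the operator norm from $L^2$ to $H^1_{\rm loc}$. The estimate is similar in spirit to operator error estimates in homogenization \cite{BS}.

\subsection{Auxiliary estimates}

Let
\[
m(\xi)=(1+\abs\xi^2)^{1/2}(1+\eps^2\abs\xi^2)^{-1/4},\qquad \norm R_m=\norm{mR},
\]
where $m$ acts as a Fourier multiplier in $x\in\R^d$. This norm counts one derivative below frequency $1/\eps$ and half a derivative above it. We have $m\ge1$ and $\abs{\nabla m}\le3/2$. Let $m_n=\min(m,n)$. If $b$ is a constant plus a function in $C_c^\infty(\R^d)$, Young's inequality on the Fourier side gives
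\begin{equation}\label{eq:comm}
\begin{aligned}
\norm{[b,m_n]}_{L^2\to L^2}&\lesssim\norm{\widehat{\nabla b}}_{L^1},\\
\norm{bR}_m&\lesssim\bigl(\norm b_\infty+\norm{\widehat{\nabla b}}_{L^1}\bigr)\norm R_m,
\end{aligned}
\end{equation}
uniformly in $n$. We abbreviate $\mathcal H(U)=H^1(U;H^{-d-1}(\sph))$ and note that $H^{d+1}(\sph)\subset C^1(\sph)$.

The next lemma is a velocity averaging estimate (compare \cite{GLPS}) that is uniform in $\eps$.

\begin{lemma}\label{lem:whole}
Let $R\in L^2(\R^d\times\sph)$ satisfy $\Lo R=\eps q+G$, where $q\in L^2(\R^d)$, $G\in L^2(\R^d\times\sph)$ and $\av G=0$. Then
\begin{align}
\norm{\av R}_m&\lesssim\norm q+\norm G,\label{eq:w1}\\
\norm{Z_R}_m+\norm{Z_R}_{\mathcal H(\R^d)}&\lesssim\norm q+\norm G_m.\label{eq:w2}
\end{align}
\end{lemma}

\begin{proof}
Write $R=p+\eps Z$ with $p=\av R$. By Lemma~\ref{lem:basic}(b), $\norm R+\norm Z\lesssim\norm q+\norm G$. This controls the frequencies $\abs\xi\le1$ in all estimates below. The equation can be written as $\theta\cdot\nabla R+Z=\eps q'+G'$, where
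\[
q'=q-ap,\qquad G'=G+Z-\sigma(\Io-\Ko)Z-\eps^2aZ,\qquad\av{G'}=0 .
\]
Fix $\abs\xi\ge1$, and put $\rho=\eps\abs\xi$ and $e(\theta)=(1+i\eps\theta\cdot\xi)^{-1}$. Then
\begin{equation}\label{eq:fourier}
\hat R=e\,(\hat p+\eps^2\hat q'+\eps\hat G').
\end{equation}
We use the elementary bounds
\begin{equation}\label{eq:e}
\begin{gathered}
\av e=\av{\abs e^2}\lesssim\frac1{1+\rho},\qquad
1-\av e\gtrsim\frac{\rho^2}{(1+\rho)^2},\\
\norm{\Qo e}_{L^2(\sph)}\lesssim\frac\rho{(1+\rho)^{3/2}},\qquad
\abs{\av{r\,\Qo e}}\lesssim\frac{\rho\,\norm r_{C^1(\sph)}}{(1+\rho)^2}.
\end{gathered}
\end{equation}
To see them, put $t=\theta\cdot\xi/\abs\xi$. The distribution of $t$ is even and has bounded density near $0$, which gives the first line. For $\rho\le1$ the second line follows from $\abs{e-1}\le\rho$. For $\rho\ge1$ it follows from the first line, except for the term $\av{r\operatorname{Im}e}$. Now $\operatorname{Im}e=-\rho t/(1+\rho^2t^2)$ is odd under reflection in $\xi^\perp$, and the odd part of $r$ is $O(\abs t\norm r_{C^1})$. So this term is $O(\norm r_{C^1}/\rho)$.

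Averaging \eqref{eq:fourier} gives $(1-\av e)\hat p=\eps^2\av e\hat q'+\eps\av{\hat G'\,\Qo e}$. Since $m^2$ is comparable to $\abs\xi^2/(1+\rho)$, we obtain
\begin{equation}\label{eq:p}
\abs{\hat p}\lesssim m^{-2}\abs{\hat q'}+m^{-1}\norm{\hat G'}_{L^2(\sph)} .
\end{equation}
This proves \eqref{eq:w1}. Applying $\Qo$ to \eqref{eq:fourier} gives $\hat Z=\eps^{-1}(\hat p+\eps^2\hat q')\Qo e+\Qo(e\hat G')$. By \eqref{eq:e} and \eqref{eq:p},
\begin{equation}\label{eq:Z}
\abs\xi\,\norm{\hat Z}_{H^{-d-1}(\sph)}\lesssim\abs{\hat q'}+m\norm{\hat G'}_{L^2(\sph)} .
\end{equation}

Let $B=\norm q+\norm G_m$. By \eqref{eq:p} and \eqref{eq:comm}, $\norm{m_n^2p}\lesssim B+\norm{m_nZ}$. Moreover
\[
\Lo m_nR=\eps m_nq+m_nG+[\sigma,m_n](\Io-\Ko)Z+\eps[a,m_n]R .
\]
The second and third terms have mean zero. Hence \eqref{eq:energy} gives
\begin{align*}
\norm{m_nR}^2+\norm{m_nZ}^2&\lesssim\norm q\norm{m_n^2p}+B\norm{m_nZ}+B\norm{m_nR}\\
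&\lesssim B\bigl(B+\norm{m_nZ}+\norm{m_nR}\bigr).
\end{align*}
Letting $n\to\infty$ yields $\norm Z_m\lesssim B$. Then $\norm{G'}_m\lesssim B$, and \eqref{eq:Z} completes the proof of \eqref{eq:w2}.
\end{proof}

\begin{lemma}[Local version]\label{lem:local}
Let $U\Subset U'\Subset\Om$, and let $\chi_0\in C_c^\infty(\Om)$ equal $1$ on $U'$. Let $q$ and $G$ be as in Lemma~\ref{lem:whole}. If $R\in L^2(\Om\times\sph)$ satisfies $\Lo R=\eps q+G$ on $U'\times\sph$, then
\[
\norm{Z_R}_{\mathcal H(U)}\lesssim\norm q+\norm G_m+\norm R_{L^2(U'\times\sph)}+\eps^3\norm{\chi_0R}_m .
\]
\end{lemma}

\begin{proof}
Let $B$ be the sum of the first three terms on the right, and let $Z=Z_R$. For $\chi\in C_c^\infty(U')$ we have $\Lo(\chi R)=\eps q_\chi+G_\chi$ on $\R^d\times\sph$, where
\begin{align*}
q_\chi&=\chi q+\nabla\chi\cdot\av{\theta Z},\\
G_\chi&=\chi G+(\theta\cdot\nabla\chi)\av R+\eps\Qo\bigl((\theta\cdot\nabla\chi)Z\bigr).
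\end{align*}
Lemma~\ref{lem:basic}(c) gives $\norm{q_\chi}+\norm{G_\chi}\lesssim B$. By \eqref{eq:w1}, $\norm{\chi\av R}_m\lesssim B$ for every such $\chi$. If $\chi'\in C_c^\infty(U')$ equals $1$ on the support of $\chi$, then \eqref{eq:w2} gives
\[
\norm{\chi Z}_m+\norm{\chi Z}_{\mathcal H(\R^d)}\lesssim B+\eps\norm{\chi'Z}_m .
\]
Apply this four times with nested cutoffs, and use $\eps\norm{\chi_0Z}_m\le\norm{\chi_0R}_m$.
\end{proof}

\subsection{A parametrix with exact current}

\begin{lemma}\label{lem:cell}
For $\zeta\in\R^d\setminus0$, the equation
\begin{equation}\label{eq:cell}
(i\theta\cdot\zeta+\Io-\Ko)\,\cN(\zeta)=\frac{\abs\zeta^2}{d(1-g)}
\end{equation}
has a unique solution $\cN(\zeta)\in L^2(\sph)$. With $\rho=\abs\zeta$, it satisfies
\begin{align}
\av{\theta\,\cN(\zeta)}&=-\frac{i\zeta}{d(1-g)},\label{eq:fick}\\
\norm{(\rho\partial_\rho)^j(\cN-1)}_{L^2(\sph)}&\le C_j\,\rho(1+\rho)^{1/2}\qquad\text{for all }j\ge0.\label{eq:cellbound}
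\end{align}
\end{lemma}

\begin{proof}
The operator in \eqref{eq:cell} is a compact perturbation of multiplication by $1+i\theta\cdot\zeta$. The real part of its quadratic form shows that an element of its kernel is constant, and therefore zero. So the operator is invertible, and $\cN$ is smooth for $\zeta\neq0$.

By uniqueness, $\cN(\zeta)$ is invariant under the orthogonal maps fixing $\zeta$. Hence $\av{\theta\cN}$ is a multiple of $\zeta$. Averaging \eqref{eq:cell} determines this multiple and gives \eqref{eq:fick}.

It remains to prove \eqref{eq:cellbound} for small and for large $\rho$. Write $\zeta=\rho\omega$. For small $\rho$, the operator $\Io-\Ko+i\rho\Qo(\theta\cdot\omega)$ is invertible on functions of mean zero. Let $y_\rho$ be the image of $\theta\cdot\omega$ under its inverse. Substitution shows that
\[
\cN=\frac{1-i\rho y_\rho}{d(1-g)\av{(\theta\cdot\omega)y_\rho}} .
\]
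Since $y_0=\theta\cdot\omega/(1-g)$, this is analytic near $\rho=0$ and equals $1$ there.

For large $\rho$, put $e=(1+i\theta\cdot\zeta)^{-1}$. Then $\rho\partial_\rho e=e^2-e$, so $\norm{(\rho\partial_\rho)^je}_{L^2}\le C_j\rho^{-1/2}$ by \eqref{eq:e}. As $\Ko$ maps $L^2$ to $L^\infty$, the same bounds hold for $e\Ko$ in operator norm. The claim follows from $d(1-g)\cN=\rho^2(\Io-e\Ko)^{-1}e$.
\end{proof}

\begin{theorem}[Convergence of the current]\label{thm:current}
Let $U\Subset\Om$, $q\in L^2(\Om)$, $V=\eps\Lo^{-1}q$ and $v=\Ao^{-1}q$. Then
\[
\norm{Z_V}_{\mathcal H(U)}\lesssim\norm q,\qquad
\norm{\av{\theta Z_V}+\kappa\nabla v}_{H^1(U)}\lesssim\eps\norm q .
\]
\end{theorem}

\begin{proof}
By density we may take $q$ smooth. Choose $U'$ and $\chi_0$ as in Lemma~\ref{lem:local}.

\emph{Step 1: a rough bound.} We have $V=\To^{-1}S$ with $S=\eps q+(\sigma/\eps)\Ko V$. Extend $S$ by zero. Since $\norm V\lesssim\norm q$, the norm of $S$ in $L^2(\R^d;L^\infty(\sph))$ is $O(\eps^{-1}\norm q)$. By convexity, $V$ is the restriction to $\Om\times\sph$ of
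\[
\To_{\R^d}^{-1}S=S_1+\To_{\R^d}^{-1}\bigl((1-\mu_t)S_1\bigr),\qquad S_1=(\theta\cdot\nabla+1)^{-1}S,
\]
where the inverses are now taken on $\R^d$. By the first bound in \eqref{eq:e} with $\eps=1$, the norm of $S_1$ in $H^{1/2}(\R^d;L^2(\sph))$ is $O(\eps^{-1}\norm q)$. The operator $\To_{\R^d}^{-1}$ has norm $O(\eps)$ on $L^2$. By differentiation the same holds on $H^1(\R^d;L^2(\sph))$, and by interpolation on $H^{1/2}(\R^d;L^2(\sph))$. As $m\le\eps^{-1/2}(1+\abs\xi^2)^{1/4}$, we obtain
\begin{equation}\label{eq:rough}
\norm{\chi_0V}_m\lesssim\eps^{-3/2}\norm q .
\end{equation}
Lemma~\ref{lem:local} with $R=V$ and $G=0$ now gives the first assertion.

\emph{Step 2: the parametrix.} Put $v_0=\chi_0v$, so that $\norm{v_0}_{H^2}\lesssim\norm q$. For a constant $\lambda>0$, define $w_\lambda(x,\theta)$ by
\[
\hat w_\lambda(\xi)=\bigl(\cN(\eps\xi/\lambda)-1\bigr)\hat v_0(\xi).
\]
Note that $m(\xi)\,\eps\abs\xi(1+\eps\abs\xi)^{1/2}\lesssim\eps(1+\abs\xi^2)$. So \eqref{eq:cellbound} gives $\norm{\partial_\lambda^jw_\lambda}_m\lesssim\eps\norm q$ for all $j$, locally uniformly in $\lambda$. Define
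\[
w=w_\lambda|_{\lambda=\sigma(x)},\qquad w'=(\partial_\lambda w_\lambda)|_{\lambda=\sigma(x)},\qquad V_0=v_0+w .
\]
We claim that
\begin{equation}\label{eq:w}
\norm w_m+\norm{w'}_m\lesssim\eps\norm q .
\end{equation}
Multiply $w_\lambda$ by a cutoff in $C_c^\infty(0,\infty)$ equal to $1$ near $[M_0^{-1},M_0]$, and apply Fourier inversion in $\lambda$. This gives $w=\int_\R e^{i\tau\sigma(x)}c_\tau\,\rmd\tau$, where $\norm{c_\tau}_m\lesssim(1+\abs\tau)^{-j}\eps\norm q$ for every $j$. By \eqref{eq:comm}, multiplication by $e^{i\tau\sigma}$ costs only a fixed power of $1+\abs\tau$. The same argument applies to $w'$, which proves \eqref{eq:w}.

By \eqref{eq:fick}, the current of $V_0$ is exactly the diffusion current:
\begin{equation}\label{eq:exact}
\av{\theta V_0}=-\eps\kappa\nabla v_0 .
\end{equation}
Therefore
\[
\av{\Lo V_0}=\dv\av{\theta V_0}+\eps a\av{V_0}=\eps\Ao v_0+\eps a\av w.
\]
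By \eqref{eq:cell}, the function $(\theta\cdot\nabla+\frac\lambda\eps(\Io-\Ko))(v_0+w_\lambda)$ does not depend on $\theta$. The chain rule thus gives
\[
\Qo\Lo V_0=\Qo\bigl((\theta\cdot\nabla\sigma)w'+\eps aw\bigr).
\]

\emph{Step 3: the remainder.} Let $R=V-V_0$. Since $\Ao v_0=q$ on $U'$, we have
\[
\Lo R=-\eps a\av w-\Qo\bigl((\theta\cdot\nabla\sigma)w'+\eps aw\bigr)\qquad\text{on }U'\times\sph .
\]
By Lemma~\ref{lem:diff}(b) and \eqref{eq:w}, $\norm R_{L^2(U'\times\sph)}\lesssim\eps\norm q$. By \eqref{eq:rough} and \eqref{eq:w}, $\norm{\chi_0R}_m\lesssim\eps^{-3/2}\norm q$. Lemma~\ref{lem:local} and \eqref{eq:w} give $\norm{Z_R}_{\mathcal H(U)}\lesssim\eps\norm q$. Finally, $\av{\theta Z_R}=\av{\theta Z_V}+\kappa\nabla v$ on $U$ by \eqref{eq:exact}.
\end{proof}

\subsection{Comparison of the forward operators}

\begin{theorem}\label{thm:compare}
For every illumination $f$, the operator $\Do^\eps_f$ extends to $X$, and $\norm{\Do^\eps_f}_{X\to L^2(\Om)}\lesssim1$. If $f$ is diffuse, the same holds for $\Do^0_f$, and
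\[
\norm{\Do^\eps_f-\Do^0_f}_{X\to L^2(\Om)}\lesssim\eps .
\]
In particular, for diffuse illuminations and all $\mu,\tilde\mu\in\dom$,
\begin{equation}\label{eq:lipdiff}
\norm{(\Fo^\eps-\Fo^0)(\mu)-(\Fo^\eps-\Fo^0)(\tilde\mu)}\lesssim\eps\norm{\mu-\tilde\mu}_X .
\end{equation}
\end{theorem}

\begin{proof}
Choose $\Om_0\Subset U\Subset\Om$. It suffices to prove the bounds for smooth $h$ with compact support in $U$, because $X$ lies in the closure of such pairs.

In \eqref{eq:dual}, the factor of $h_a$ is $O(\norm\psi)$ in $L^2$ by Lemma~\ref{lem:basic}. The factor of $h_s$ is $O(\norm\psi)$ in $H^1(U)$ by Lemma~\ref{lem:reg} and Theorem~\ref{thm:current}. This proves the first bound.

Let $f$ be diffuse. By Lemma~\ref{lem:diff}, the factors of $h_a$ in \eqref{eq:dual} and \eqref{eq:dual0} differ by $O(\eps\norm\psi)$ in $L^2$. By the same lemma, $(\Io-\Ko)Z_{\tilde\Phi}=-\tilde\sigma^{-1}\theta\cdot\nabla\tilde u+\eps r$, with $r$ bounded in every $C^j(U\times\sph)$. So the factors of $h_s$ differ by
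\[
-\tilde\sigma^{-1}\bigl(\av{\theta Z_V}+\kappa\nabla v\bigr)\cdot\nabla\tilde u-\eps\av{Z_V^*\,r}.
\]
This is $O(\eps\norm\psi)$ in $H^1(U)$ by Theorem~\ref{thm:current}. Estimate \eqref{eq:lipdiff} follows from \eqref{eq:secant} and Lemma~\ref{lem:wave}.
\end{proof}

\section{Analysis of the nonlinear inverse problem}\label{sec:inverse}

In view of \eqref{eq:secant}, Lemma~\ref{lem:wave} and Theorem~\ref{thm:compare}, estimate \eqref{eq:main} follows once we prove
\begin{equation}\label{eq:lower}
\norm h_X\le C\sum_{j=1}^N\norm{\Do^\eps_{f_j}h}\qquad\text{for all }h\in X,
\end{equation}
with $C$ independent of $\mu$, $\tilde\mu$ and $\eps$.

\subsection{An auxiliary result}

\begin{lemma}\label{lem:fred}
Let $\Do_1,\dots,\Do_N\colon X\to L^2(\Om)$ be bounded operators of the form
\begin{equation}\label{eq:form}
\Do_jh=\varphi_jh_a+\Po_jh_s+\Ro_jh .
\end{equation}
Here $\varphi_j\in C^\infty(\Om)$ with $\varphi_1>0$, each $\Ro_j\colon X\to H^1_{\rm loc}(\Om)$ is bounded, and each $\Po_j$ is a classical pseudodifferential operator of order $-1$ with principal symbol $p_j$. Suppose that at every point of $\overline\Om_0\times(\R^d\setminus0)$,
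\begin{equation}\label{eq:ell}
\varphi_1p_j-\varphi_jp_1\ne0\qquad\text{for some }j .
\end{equation}
Then the kernel of $\Do=(\Do_j)_j$ is a finite-dimensional subspace of $L^2\times L^2$. If it is trivial, then $\Do$ is bounded below.
\end{lemma}

\begin{proof}
The system $(\varphi_1\Po_j-\varphi_j\Po_1)_j$ is elliptic near $\overline\Om_0$. It has a left parametrix $(\mathbf B_j)_j$ of order $1$ there, with kernels compactly supported in $\Om\times\Om$. Hence
\[
h_s=\sum_j\mathbf B_j(\varphi_1\Do_jh-\varphi_j\Do_1h)+\Ro h,
\]
where $\Ro\colon X\to L^2(\Om)$ is bounded. In particular, $h_s\in L^2$ if $\Do h=0$. Solving \eqref{eq:form} with $j=1$ for $h_a$, we get
\[
\norm h_X\le C\bigl(\norm{\Do h}+\norm{\Ro h}_{H^{-1}}+\norm{\Ro_1h}_{L^2(\Om_0)}\bigr).
\]
The last two terms involve compact operators on $X$. So $\Do$ has finite-dimensional kernel and closed range.
\end{proof}

\subsection{Strong scattering}

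In this subsection $f_1=1,f_2,\dots,f_N$ are diffuse, and $\tilde u_j$ are the corresponding diffusion solutions in the medium $\tilde\mu$. The maximum principle gives $\tilde u_1>0$.

\begin{condition}[Rank condition]\label{cond:rank}
At every $x\in\overline\Om_0$, the vectors $(\tilde u_j(x),\nabla\tilde u_j(x))$ span $\R^{1+d}$. Equivalently, the gradients $\nabla(\tilde u_j/\tilde u_1)(x)$ span $\R^d$.
\end{condition}

The following ways of meeting this condition are known; see \cite{AN,BMN} for (a) and \cite{AC} for the arguments in (b) and (c).

\begin{lemma}\label{lem:rank}
\mbox{}
\begin{enumerate}
\item If $d=2$, then $1,x_1,x_2$ satisfy Condition~\ref{cond:rank} for every $\tilde\mu\in\dom$.
\item For every $d$ there is $n$ such that the monomials in $x$ of degree at most $n$ satisfy it for every $\tilde\mu\in\dom$.
\item For each $\tilde\mu\in\dom$, it holds with $N=2d+1$ for almost every choice of polynomials $f_2,\dots,f_N$ of degree at most $n$.
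\end{enumerate}
\end{lemma}

\begin{proof}
(a) The components of $(\tilde u_2,\tilde u_3)/\tilde u_1$ solve $\dv(\tilde\kappa\tilde u_1^2\nabla w)=0$, and this map is the identity on $\partial\Om$. For a smooth positive conductivity on a smooth convex planar domain, such a map has nonvanishing Jacobian in the interior \cite{AN,BMN}.

(b) Fix $\tilde\mu$ and $x_0\in\Om$. Suppose that $\alpha\tilde u(x_0)+\xi\cdot\nabla\tilde u(x_0)=0$ for all polynomial boundary values. By Green's formula and the density of polynomials, $G=\tilde\Ao^{-1}(\alpha\delta_{x_0}-\xi\cdot\nabla\delta_{x_0})$ has zero Cauchy data on $\partial\Om$. By unique continuation it is supported at $x_0$. If $G\neq0$, then $\tilde\Ao G$ would be a distribution of order at least two. Hence $(\alpha,\xi)=0$. So finitely many monomials give full rank at $(\tilde\mu,x_0)$. This is an open property, and $\dom\times\overline\Om_0$ is compact.

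(c) For $(x,\omega)$ near $\overline\Om_0\times\sph$, the linear map
\[
(f_2,\dots,f_N)\mapsto\bigl(\omega\cdot\nabla(\tilde u_j/\tilde u_1)(x)\bigr)_{j=2}^N\in\R^{2d}
\]
is onto by (b). Its zeros therefore form a submanifold of codimension $2d$ in the variables $(x,\omega,f_2,\dots,f_N)$. Since $(x,\omega)$ has dimension $2d-1$, the projection of this submanifold to the space of illuminations has measure zero.
\end{proof}

\begin{lemma}\label{lem:D0}
If $\tilde\mu$ satisfies Condition~\ref{cond:rank}, then $(\Do^0_{f_j})_j$ is bounded below on $X$ for every $\mu\in\dom$.
\end{lemma}

\begin{proof}
On compactly supported distributions, $\Ao^{-1}$ is a classical pseudodifferential operator of order $-2$ up to a smoothing operator. By \eqref{eq:D0}, $\Do^0_{f_j}$ has the form \eqref{eq:form} with
\begin{equation}\label{eq:symb0}
\varphi_j=\tilde u_j,\qquad p_j=-\frac{ia\,\xi\cdot\nabla\tilde u_j}{\tilde\sigma\abs\xi^2}.
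\end{equation}
The rank condition gives \eqref{eq:ell}. By Lemma~\ref{lem:fred}, it remains to show that an element $h\in L^2\times L^2$ of the kernel vanishes.

Put $\beta=h_a/a$ and $b=-\kappa h_s/\tilde\sigma$. By \eqref{eq:D0},
\[
\beta\tilde u_j=\Ao^{-1}\bigl(-\dv(b\nabla\tilde u_j)+a\beta\tilde u_j\bigr).
\]
Hence $\beta\in H^1$ and $\dv(\kappa\nabla(\beta\tilde u_j))=\dv(b\nabla\tilde u_j)$. Put $\gamma=(b-\kappa\beta)/\tilde\kappa$. Using $\tilde\Ao\tilde u_j=0$, we can write the last equation as
\[
(\tilde\kappa\nabla\gamma-\kappa\nabla\beta)\cdot\nabla\tilde u_j+\bigl(\tilde a\gamma-\dv(\kappa\nabla\beta)\bigr)\tilde u_j=0 .
\]
The two distributions in parentheses are supported in $\overline\Om_0$, so both vanish by the rank condition. Thus $\gamma\in H^1$ has compact support and $\tilde\Ao\gamma=0$, whence $\gamma=0$. It follows that $\nabla\beta=0$, so $\beta=0$ and $b=0$.
\end{proof}

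\begin{theorem}[Thick media]\label{thm:thick}
Let $f_1=1,f_2,\dots,f_N$ be diffuse. Let $\dom_1\subset\dom$ be a closed set of media that satisfy Condition~\ref{cond:rank}; it may consist of a single medium. Then there are $\eps_0,C>0$ such that \eqref{eq:main} and \eqref{eq:lower} hold for all $\mu\in\dom$, $\tilde\mu\in\dom_1$ and $0\le\eps\le\eps_0$.

In particular, for $d=2$ this holds with $\dom_1=\dom$ and the three illuminations $1,x_1,x_2$.
\end{theorem}

\begin{proof}
By \eqref{eq:dual0} and elliptic regularity, $\Do^0_{f_j}$ depends continuously in operator norm on $(\mu,\tilde\mu)$. So the lower bound of Lemma~\ref{lem:D0} is uniform on the compact set $\dom\times\dom_1$. By Theorem~\ref{thm:compare} it persists for small $\eps$.
\end{proof}

\begin{remark}[Necessity of the rank condition]
Let $\mu=\tilde\mu$, and suppose that diffuse illuminations satisfy \eqref{eq:lower} with one constant along a sequence $\eps\to0$. By Theorem~\ref{thm:compare}, \eqref{eq:lower} then holds for $\eps=0$. Suppose that $(\alpha,\xi)\ne0$ annihilates all $(u_j,\nabla u_j)$ at some $x_0\in\Om_0$. Then $\xi\neq0$. Test with $h=(\alpha,\,it\sigma\abs\xi^2/a)\chi e^{it\xi\cdot x}$ and let $t\to\infty$. By \eqref{eq:symb0} we get $\norm\chi\le C'\sum_j\norm{\chi(\alpha u_j+\xi\cdot\nabla u_j)}$, which fails when $\chi$ concentrates at $x_0$. So the rank condition must hold in $\Om_0$, and at least $d+1$ diffuse illuminations are needed for a uniform estimate \eqref{eq:lower}.
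\end{remark}

\subsection{Moderate scattering}

In this subsection $\eps\in[\eps_0,1]$ for a fixed $\eps_0>0$, and constants may depend on $\eps_0$.

We use a standard fact about weakly singular kernels. For $\alpha\in C_c^\infty(\R^d\times\sph\times[0,\infty))$, the operator
\begin{equation}\label{eq:pdo}
w\mapsto\Bigl\langle\int_0^\infty\alpha(x,\theta,t)\,w(x-t\theta)\,\rmd t\Bigr\rangle
\end{equation}
is a classical pseudodifferential operator of order $-1$ with principal symbol $\av{\alpha(x,\theta,0)(0+i\theta\cdot\xi)^{-1}}$. For fixed support, its norm from $H^s$ to $H^{s+1}$ is bounded by finitely many derivatives of $\alpha$. Indeed, its kernel is a constant times $\alpha(x,z/\abs z,\abs z)\abs z^{1-d}$ with $z=x-y$. Taylor expansion in $\abs z$ gives terms homogeneous of degrees $1-d,2-d,\dots$, up to arbitrarily smooth remainders. Their Fourier transforms are homogeneous of degrees $-1,-2,\dots$ away from the origin. The next proof adapts the treatment of multiple scattering in \cite{SU08,HNNR}.

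\begin{lemma}\label{lem:structure}
The operator $\Do^\eps_f$ has the form \eqref{eq:form}, with
\begin{equation}\label{eq:symb}
\varphi_f=\tilde\phi,\qquad p_f(x,\xi)=-\frac{a(x)}\eps\Bigl\langle\frac{(\Io-\Ko)\tilde\Phi(x,\theta)}{0+i\theta\cdot\xi}\Bigr\rangle .
\end{equation}
It depends continuously, in the operator norm from $X$ to $L^2(\Om)$, on $(\mu,\tilde\mu,\eps)\in\dom^2\times[\eps_0,1]$.
\end{lemma}

\begin{proof}
Write $\Do^\eps_fh=h_a\tilde\phi-a\av{W_0}-a\av{W_1}$, where
\begin{align*}
W_0&=\To^{-1}\bigl(h_s(\Io-\Ko)Z_{\tilde\Phi}+\eps h_a\tilde\Phi\bigr),\\
W_1&=\Lo^{-1}\bigl(\tfrac\sigma\eps\Ko W_0\bigr)=\To^{-1}\bigl(\tfrac\sigma\eps\Ko(W_0+W_1)\bigr).
\end{align*}
The function $\tilde\Phi$ is smooth near the support of $h$. By \eqref{eq:Tinv}, $\av{W_0}$ is obtained by applying operators of type \eqref{eq:pdo} to $h_s$ and $h_a$. The first gives the symbol \eqref{eq:symb}, and the second maps into $H^1$.

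The functions $\Ko W_0(\cdot,\theta)$ and all their $\theta$-derivatives have the same structure. So $h\mapsto\Ko W_0$ is bounded from $X$ to $L^2(\Om;H^j(\sph))$ for every $j$. Since $\Lo^{-1}$ is bounded on $L^2$ and $k$ is smooth, the same holds for $h\mapsto \Ko W_1$. For large $j$, the map $G\mapsto\av{\To^{-1}G}$ is bounded from $L^2(\Om;H^j(\sph))$ to $H^1(\Om)$. To see this, expand $G$ in spherical harmonics. Each term gives an operator \eqref{eq:pdo}, whose norm grows at most polynomially in the degree. Hence $h\mapsto\av{W_1}$ is bounded from $X$ to $H^1(\Om)$.

By Lemma~\ref{lem:basic} and the resolvent identity, $\Lo^{-1}$ depends continuously on the parameters as an operator on $L^2$, and so does $\tilde\Phi$ in $L^\infty$. By Lemma~\ref{lem:reg} and interpolation, $\tilde\Phi$ is also continuous in $C^j(U\times\sph)$ for $U\Subset\Om$. Thus all amplitudes above are continuous in the parameters, which proves the last assertion.
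\end{proof}

\begin{lemma}[Ellipticity]\label{lem:elliptic}
For fixed $(\mu,\tilde\mu,\eps)$, there are finitely many polynomials $f_1=1,f_2,\dots$ in $(x,\theta)$ for which \eqref{eq:ell} holds.
\end{lemma}

\begin{proof}
Put $\tilde B(x,\theta)=\tilde E(x,x-\ell(x,\theta)\theta)$. If $\theta\cdot\nabla f=0$, then
\begin{equation}\label{eq:ball}
\tilde\Phi=f\tilde B+\tilde\Lo^{-1}\bigl(\tfrac{\tilde\sigma}\eps\Ko(f\tilde B)\bigr).
\end{equation}
In particular $\varphi_1\ge\av{\tilde B}>0$.

Fix $x_0\in\overline\Om_0$ and $\abs\xi=1$. Let $\chi(x,\theta)$ be a smooth cutoff in the squared distance from $x_0$ to the line $x+\R\theta$, equal to $1$ on lines through $x_0$. Choose its support so small that all lines in it meet a fixed ball compactly contained in $\Om$. These lines cross $\partial\Om$ transversally, so $\chi\tilde B\in C^\infty(\overline\Om\times\sph)$.

Take $f=r(\theta)\chi$, where $r\ge0$ is smooth, $\av r=1$, and $r$ is supported in $\{\delta<\theta\cdot\xi<2\delta\}$. Then $\Ko(f\tilde B)$ is bounded in $C^\infty(\overline\Om\times\sph)$, uniformly in $\delta$. By \eqref{eq:ball} and Lemma~\ref{lem:smooth}, $\tilde\Phi(x_0,\cdot)-r\tilde B(x_0,\cdot)$ and $\Ko\tilde\Phi(x_0,\cdot)$ are bounded in $C^\infty(\sph)$. Hence
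\[
\varphi_f(x_0)=O(1),\qquad\abs{p_f(x_0,\xi)}\ge c\,\delta^{-1}-O(1)
\]
with $c>0$. For small $\delta$ this gives $\varphi_1p_f-\varphi_fp_1\ne0$ at $(x_0,\xi)$. By Lemma~\ref{lem:smooth}, this survives when $f$ is approximated by a polynomial in $C^\infty(\overline\Om\times\sph)$. It also holds in a neighborhood of $(x_0,\xi)$, and $\overline\Om_0\times\sph$ is compact.
\end{proof}

\begin{lemma}[Injectivity]\label{lem:inj}
Let $h\in X\cap(L^2\times L^2)$. If $\Do^\eps_fh=0$ for all polynomials $f$, then $h=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, $\norm{\Do^\eps_fh}\le C\norm f_\infty\norm h$. So $\Do^\eps_fh=0$ for all smooth complex-valued $f$. Fix orthogonal unit vectors $\omega$ and $\eta$. Let $r_n\ge0$ be smooth, with $\av{r_n}=1$ and support within distance $n^{-2}$ of $\omega$. Put
\[
f_n=r_n(\theta)\exp\bigl(in\eta\cdot(x-(x\cdot\theta)\theta)\bigr)=r_n(\theta)e^{in\eta\cdot x}\bigl(1+O(1/n)\bigr).
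\]
Then $\theta\cdot\nabla f_n=0$. We claim that, for every $Y\in C(\sph;L^2(\Om))$,
\begin{equation}\label{eq:limits}
e^{-in\eta\cdot x}\av{f_nY}\to Y(\cdot,\omega),\qquad\Lo^{-1}\Ko(f_nY)\to0\qquad\text{in }L^2 .
\end{equation}
The first limit is immediate. In the same way, $\Ko(f_nY)=e^{in\eta\cdot x}G+o(1)$ in $L^2$, with $G=k(\theta\cdot\omega)Y(x,\omega)$. For bounded $G$, the Riemann--Lebesgue lemma in \eqref{eq:Tinv} and dominated convergence give $\To^{-1}(e^{in\eta\cdot x}G)\to0$ in $L^2$. By density this holds for all $G\in L^2$. Since $\Lo^{-1}=(\Io+\Lo^{-1}\frac\sigma\eps\Ko)\To^{-1}$, the second limit follows. It also holds for $\tilde\Lo$.

By \eqref{eq:ball} and \eqref{eq:limits}, $\tilde\Phi_n=f_n\tilde B+\Psi_n$, where $\Psi_n$ is bounded in $L^\infty$ and tends to zero in $L^2$. Put $h_t=h_s/\eps+\eps h_a$ and $Y=\To^{-1}(h_t\tilde B)$. Approximating $h_t$ by smooth functions shows that $Y\in C(\sph;L^2(\Om))$. We have
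\begin{multline*}
\Lo^{-1}\bigl(h_t\tilde\Phi_n-\tfrac{h_s}\eps\Ko\tilde\Phi_n\bigr)
=f_nY+\tfrac1\eps\Lo^{-1}\Ko\bigl(f_n(\sigma Y-h_s\tilde B)\bigr)\\
+\Lo^{-1}\bigl(h_t\Psi_n-\tfrac{h_s}\eps\Ko\Psi_n\bigr).
\end{multline*}
The last two terms tend to zero in $L^2$. Multiply $\Do^\eps_{f_n}h=0$ by $e^{-in\eta\cdot x}$ and let $n\to\infty$. This gives $\beta\tilde B(\cdot,\omega)=Y(\cdot,\omega)$, where $\beta=h_a/a$. Applying $\omega\cdot\nabla+\mu_t$ and dividing by $\tilde B$, we find
\[
\omega\cdot\nabla\beta+(\mu_t-\tilde\mu_t)\beta=h_t .
\]
As in \cite{BJJ}, we compare opposite directions. The equations for $\omega$ and $-\omega$ give $\omega\cdot\nabla\beta=0$. Since $\beta$ has compact support, $\beta=0$. Then $h_t=0$, and so $h=0$.
\end{proof}

\subsection{Stability in all regimes}

\begin{theorem}[Main theorem]\label{thm:main}
There is an integer $n$, depending only on $\Om$, $\Om_0$, $k$ and $\dom$, with the following property. Let $f_1=1,f_2,\dots,f_N$ be illuminations whose span contains the polynomials of degree at most $n$ in $(x,\theta)$. Then there is $C>0$ such that, for all $\eps\in(0,1]$ and all $\mu,\tilde\mu\in\dom$,
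\[
C^{-1}\norm{\mu-\tilde\mu}_X\le\norm{\Fo^\eps(\mu)-\Fo^\eps(\tilde\mu)}_{L^2(\Lambda\times(0,T))^N}\le C\norm{\mu-\tilde\mu}_X .
\]
In particular, $\Fo^\eps$ is injective on $\dom$ for every $\eps\in(0,1]$. Moreover:
\begin{enumerate}
\item The linearized forward operator at any $\mu\in\dom$ satisfies the same two-sided estimate on all of $X$.
\item For all $j\ge0$ and $0<s<1$ we have $\norm{\mu-\tilde\mu}_{C^j}\le C_{j,s}\norm{\Fo^\eps(\mu)-\Fo^\eps(\tilde\mu)}^s$, with $C_{j,s}$ independent of $\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rank}(b) and Theorem~\ref{thm:thick}, finitely many monomials in $x$ give \eqref{eq:lower} uniformly for $\mu,\tilde\mu\in\dom$ and $\eps\le\eps_0$.

Now fix $(\mu,\tilde\mu,\eps)\in\dom^2\times[\eps_0,1]$. Let $X_l\subset X$ be the common kernel of the operators $\Do^\eps_f$, where $f$ runs over the monomials in $(x,\theta)$ of degree at most $l$. By Lemmas~\ref{lem:fred}, \ref{lem:structure} and~\ref{lem:elliptic}, $X_l$ is a finite-dimensional subspace of $L^2\times L^2$ for large $l$. These spaces decrease, and their intersection is trivial by Lemma~\ref{lem:inj}. Hence $X_l=\{0\}$ for all large $l$, and Lemma~\ref{lem:fred} gives \eqref{eq:lower} for the corresponding monomials.

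By Lemma~\ref{lem:structure}, this estimate holds with the same $l$ and twice the constant in a neighborhood of $(\mu,\tilde\mu,\eps)$. Finitely many such neighborhoods cover $\dom^2\times[\eps_0,1]$. Let $n$ be the largest degree used, including that for $\eps\le\eps_0$. Since $\Do^\eps_f$ is linear in $f$, we obtain \eqref{eq:lower} for $f_1,\dots,f_N$, uniformly in all parameters.

Together with Theorem~\ref{thm:compare}, Lemma~\ref{lem:wave} and \eqref{eq:secant}, this proves the two-sided estimate. Taking $\mu=\tilde\mu$ in the operator bounds gives (a). Part (b) follows by interpolation, because $\mu-\tilde\mu$ is bounded in every Sobolev space.
\end{proof}

\section{Iterative reconstruction}\label{sec:iter}

In thick media, \eqref{eq:lipdiff} reduces the transport problem to a sequence of diffusion problems. We use defect correction \cite{St}, in the single-stage formulation of \cite{HNR}. Given data $y$ and any $\mu_0\in\dom$, choose
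\begin{equation}\label{eq:iter}
y_n=y-\Fo^\eps(\mu_n)+\Fo^0(\mu_n),\qquad
\mu_{n+1}\in\operatorname*{arg\,min}_{\mu\in\dom}\norm{\Fo^0(\mu)-y_n}.
\end{equation}
Minimizers exist by compactness. Each step needs one forward RTE solve per illumination and one global minimization in the diffusion model.

\begin{theorem}
In the setting of Theorem~\ref{thm:thick}, there are $\eps_1,C>0$ with $C\eps_1\le1/2$ such that the following holds. If $\eps\le\eps_1$, $\tilde\mu\in\dom_1$ and $\norm{y-\Fo^\eps(\tilde\mu)}\le\delta$, then for every starting value $\mu_0\in\dom$,
\[
\norm{\mu_n-\tilde\mu}_X\le(C\eps)^n\norm{\mu_0-\tilde\mu}_X+2C\delta .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:lipdiff}, $\norm{\Fo^0(\tilde\mu)-y_n}\lesssim\delta+\eps\norm{\mu_n-\tilde\mu}_X$. Minimality in \eqref{eq:iter} gives $\norm{\Fo^0(\mu_{n+1})-\Fo^0(\tilde\mu)}\le2\norm{\Fo^0(\tilde\mu)-y_n}$. Theorem~\ref{thm:thick} at $\eps=0$ now yields
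\[
\norm{\mu_{n+1}-\tilde\mu}_X\le C\eps\norm{\mu_n-\tilde\mu}_X+C\delta .
\]
The claim follows by induction.
\end{proof}

\section{Conclusion and outlook}\label{sec:concl}

Finitely many illuminations determine absorption and scattering in the RTE, globally and with Lipschitz stability, and the constant does not deteriorate in the diffusion limit. In thick media the diffusion model gives an approximate inverse, whose error can be removed by iteration.

The results assume smooth coefficients that are known near the boundary, as well as a known scattering kernel and Gr\"uneisen coefficient. The threshold $\eps_0$, the stability constants and the degree $n$ come from compactness, so we have no explicit bounds for them. Two further questions remain open here: whether diffuse illuminations suffice for every $\eps$, and whether the uniform estimate extends to piecewise smooth media.

\appendix
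\section{Interior smoothness of the photon density}

Solutions of the RTE are in general not smooth up to the boundary. The following lemma gives interior smoothness with a crude dependence on $\eps$. For tangential regularity of weakly singular integral equations, compare \cite{Va}.

\begin{lemma}\label{lem:smooth}
For $U\Subset\Om$ and $j\ge0$ there is $p$ such that
\[
\norm{\Lo^{-1}S}_{C^j(U\times\sph)}\lesssim\eps^{-p}\norm S_{C^p(\overline\Om\times\sph)}\qquad\text{for all }S\in C^\infty(\overline\Om\times\sph).
\]
\end{lemma}

\begin{proof}
We have $\Lo^{-1}S=\To^{-1}G$, where $G=S+\Jo G$ and $\Jo=\frac\sigma\eps\Ko\To^{-1}$. With $\omega=(x-y)/\abs{x-y}$ and a dimensional constant $c_d$,
\begin{equation}\label{eq:J}
\Jo G(x,\theta)=c_d\frac{\sigma(x)}\eps\int_\Om k(\theta\cdot\omega)\frac{E(x,y)}{\abs{x-y}^{d-1}}\,G(y,\omega)\,\rmd y .
\end{equation}
Let $\mathcal Y$ be the space of bounded continuous maps from $\Om$ to $C^{j+1}(\sph)$. As $k$ is smooth, $\Jo$ is bounded on $\mathcal Y$, and its Neumann series converges there. By Lemma~\ref{lem:basic}(a), the inverse $(\Io-\Jo)^{-1}=\Io+\frac\sigma\eps\Ko\Lo^{-1}$ has norm $O(\eps^{-2})$ on $\mathcal Y$.

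Let $\Psi_t$ be a smooth family of diffeomorphisms of $\overline\Om$, defined for small $t\in\R^d$, with $\Psi_0=\mathrm{id}$. Put $G_t(x,\theta)=G(\Psi_tx,\theta)$, and define $S_t$ likewise. Then $G_t=S_t+\Jo_tG_t$. The operator $\Jo_t$ is obtained from \eqref{eq:J} by inserting $\Psi_tx$ and $\Psi_ty$ in $\sigma$, $E$, $\omega$ and $\abs{x-y}$, and by multiplying with the Jacobian of $\Psi_t$. It is isometrically conjugate to $\Jo$.

By convexity, $\Psi_tx-\Psi_ty=A_t(x,y)(x-y)$ for a smooth matrix $A_t$ close to the identity. Hence the new direction $A_t\omega/\abs{A_t\omega}$ and the ratio of distances $\abs{A_t\omega}$ have $t$-derivatives bounded uniformly in $x\ne y$. It follows that $t\mapsto\Jo_t$ is $C^j$ in the operator norm of $\mathcal Y$, with derivatives $O(\eps^{-j-1})$. So $t\mapsto G_t=(\Io-\Jo_t)^{-1}S_t$ is $C^j$ with values in $\mathcal Y$, and its derivatives are $O(\eps^{-p}\norm S_{C^p})$ for some $p$.

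We take for $\Psi_t$ compositions of flows of vector fields tangent to $\partial\Om$. Near an interior point we can arrange $\Psi_ty=y+t$. Near a boundary point, choose coordinates $(y',y_d)$ in which $\Om$ is given by $y_d>0$. There we can arrange $\Psi_ty=(y'+t',e^{t_d}y_d)$. Thus the derivatives of $G$ up to order $j$ obey the stated bound: in the variables $(y,\theta)$ in the interior, and in the variables $(y',\log y_d,\theta)$ near the boundary.

Finally, with $\ell=\ell(x,\theta)$,
\[
\To^{-1}G(x,\theta)=\ell\int_0^1E(x,y)\,G(y,\theta)\,\rmd s,\qquad y=x-s\ell\theta .
\]
Rays from interior points of a convex domain meet the boundary transversally. So $\ell$ is smooth on $\overline U\times\sph$, and for $s$ near $1$ we have $y_d=(1-s)b(x,\theta,s)$ with $b$ smooth and positive. The $(x,\theta)$-derivatives of $y'$ and $\log y_d$ are therefore bounded uniformly in $s$. Differentiating under the integral proves the lemma.
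\end{proof}

\end{document}
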